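\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\Fscr{{\mathcal F}}
\def\Lscr{{\mathcal L}}
\def\Mscr{{\mathcal M}}
\def\Oscr{{\mathcal O}}
\def\Uscr{{\mathcal U}}
\def\Vscr{{\mathcal V}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Critical modules over elliptic algebras]{Critical modules of
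GK-dimension two over elliptic algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of De Naeghel's description of the Betti numbers and
Hilbert series of (critical) Cohen-Macaulay modules of GK-dimension two over
generic quadratic and cubic Artin-Schelter regular algebras of dimension three.
The critical modules are obtained by perturbing a diagonal matrix along a cycle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Critical modules of GK-dimension two over an elliptic algebra play the role of
irreducible curves on a quantum plane or quadric. Their resolutions were studied
by Ajitabh \cite{Aj1,Aj2}, and the Betti numbers and Hilbert series which occur
in the Cohen-Macaulay case were determined by De Naeghel \cite{DN}. In this note
we reprove both main theorems of \cite{DN}. What is new is the proof of the hard
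part, the existence of critical modules. It comes down to a determinant with two
terms and the computation of one derivative.

\subsection{Elliptic algebras}

The base field is $\CC$. As in \cite{DN}, $A$ denotes a three dimensional
Artin-Schelter regular algebra, generated in degree one, which is
\emph{generic}: its geometric data $(E,\Lscr,\sigma)$ in the sense of
\cite{ATV1} consist of a smooth elliptic curve, a line bundle on it, and a
translation of infinite order. The algebra is either \emph{quadratic} or
\emph{cubic}. We put $(r_A,\iota_A)=(3,1)$ in the first case and
$(r_A,\iota_A)=(2,2)$ in the second. Then $\dim A_1=\deg\Lscr=r_A$ and
\[
h_A(t)=\frac{1}{(1-t)^2(1-t^{\iota_A})}.
\]
We write $g$ for the canonical central element of $A$, of degree $\iota_Ar_A$.

\subsection{Some terminology}

Modules are finitely generated graded right modules, and submodules are graded.
The GK-dimension of a module $M$ is the order of the pole at $t=1$ of its
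Hilbert series $h_M(t)=\sum_l(\dim M_l)t^l$. Its \emph{multiplicity} $e_M$ is
the value of $(1-t)^{\gkdim M}h_M(t)$ at $t=1$. We call $M$ \emph{critical} if
$\gkdim M/N<\gkdim M$ for every nonzero submodule $N$, and \emph{normalized} if
its lowest nonzero degree is $0$.

\subsection{Modules of projective dimension one}

In GK-dimension two, the Cohen-Macaulay modules are those of projective
dimension one. We write the minimal resolution of such a module as
\begin{equation}\label{res}
0\to F_1=\bigoplus_{j=1}^nA(-\beta_j)\xrightarrow{\ f\ }
F_0=\bigoplus_{i=1}^mA(-\alpha_i)\to M\to0,
\end{equation}
where $\alpha_1\le\dots\le\alpha_m$ and $\beta_1\le\dots\le\beta_n$. Here $f$ is
a matrix with entries $f_{ij}\in A_{\beta_j-\alpha_i}$, and minimality means
that $f_{ij}=0$ whenever $\beta_j\le\alpha_i$. To give the \emph{type}
$(\alpha,\beta)$ of $M$ is the same as to give its graded Betti numbers
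$a_l=\#\{i\mid\alpha_i=l\}$ and $b_l=\#\{j\mid\beta_j=l\}$.

If $m=n$ and $\alpha_i<\beta_i$ for all $i$, then an exact sequence \eqref{res}
gives
\begin{equation}\label{hilb}
h_M(t)=h_A(t)(1-t)p(t),\qquad
p(t)=\sum_{i=1}^n\bigl(t^{\alpha_i}+t^{\alpha_i+1}+\dots+t^{\beta_i-1}\bigr).
\end{equation}
In particular $\gkdim M=2$ and $\iota_Ae_M=p(1)$.

\subsection{Main results}

The following two theorems are due to De Naeghel \cite{DN}.

\begin{theoremA}
Let $\alpha_1\le\dots\le\alpha_m$ and $\beta_1\le\dots\le\beta_n$ be sequences
of integers, not both empty.
\begin{enumerate}
\item There is a module of GK-dimension two, projective dimension one and type
$(\alpha,\beta)$ if and only if
\begin{enumerate}
\item[(a)] $m=n$,
\item[(b)] $\alpha_i<\beta_i$ for $1\le i\le n$.
\end{enumerate}
\item There is a critical such module if and only if, in addition,
\begin{enumerate}
\item[(c)] $\alpha_{i+1}<\beta_i$ for $1\le i<n$,
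\item[(d)] $\beta_n-\alpha_1\ge2$ in case $A$ is cubic and $n\ge2$.
\end{enumerate}
\end{enumerate}
In either case there is a $g$-torsion free example.
\end{theoremA}

\begin{remark}
In \cite{DN} the sequences $\alpha,\beta$ are called $S(a),S(b)$, and the
conditions are phrased in terms of the ladder $\{(i,j)\mid\alpha_i<\beta_j\}$.
By monotonicity, (b) says that the ladder contains all $(i,j)$ with $j\ge i$,
and (b) and (c) together say that it contains all $(i,j)$ with $j\ge i-1$.
Given (b), we have $\beta_n-\alpha_1=1$ exactly when $\beta_j-\alpha_i=1$ for
all $i,j$. So the two formulations agree.
\end{remark}

\begin{theoremB}
Fix an integer $\epsilon>0$. The Hilbert series of the normalized modules of
GK-dimension two, projective dimension one and multiplicity $\epsilon/\iota_A$
are precisely the series
\[
h_A(t)\bigl(\epsilon(1-t)-s(t)(1-t)^2\bigr)
\]
where $s(t)=\sum_ls_lt^l\in\ZZ[t]$ satisfies
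$\epsilon>s_0\ge s_1\ge\dots\ge0$. Such a series belongs to a critical module of
this kind if and only if the $s_l$ decrease strictly until they reach zero, and
$s(t)\ne0$ in case $A$ is cubic and $\epsilon>1$.
\end{theoremB}

Let us describe the proof and its relation to earlier work. The necessity of
(a)--(c) goes back to \cite{Aj1} for quadratic $A$. The argument for the
necessity of (d) and the diagonal examples for Theorem A(1) are taken from
\cite{DN}. The existence of critical modules rests on three observations.
\begin{itemize}
\item The restriction of a square matrix $f$ to $E$ has a determinant. If no
proper part of its divisor lies in a certain countable set of divisor classes,
then $\coker f$ is critical. The divisor of a module and this use of
countability are Ajitabh's ideas \cite{Aj1,Aj2}; see also \cite{AjV}. We prove
the version we need in Proposition \ref{criterion}.
\item Conditions (b) and (c) leave room for a matrix supported on the diagonal,
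the subdiagonal and the upper right corner. Its determinant is
$u_1\cdots u_n+\tau v_1\cdots v_n$, where $\tau$ is a parameter.
\item As $\tau$ leaves $0$, the sum in $E$ of any set of zeros of this
determinant moves with a velocity given by a sum of residues. By (d) we can make
this velocity nonzero for every proper nonempty set of zeros. Hence a countable
set of classes is avoided for most $\tau$.
\end{itemize}
The determinant of such a cyclic matrix is a familiar device in commutative
algebra. Following partial sums of moving zeros is also the idea behind the
trace test of numerical algebraic geometry \cite{SVW,LRS}. For determinantal
representations of commutative plane curves with given degrees we refer to
\cite{CM}.

The proof in \cite{DN} first chooses a quantum-irreducible divisor, whose
existence is a theorem of \cite{Aj2}. It then shows that every multiplicity-free
effective divisor of the right degree is, up to one additional point, the
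divisor of a module of the required type. This takes a matrix with carefully
placed common zeros, division lemmas in $A/gA$ and the computation of the kernel
and image of a determinant map \cite[\S3.4]{DN}. Since we do not prescribe the
divisor, none of this is needed. On the other hand we do not recover that
auxiliary realization theorem.

\section{Preliminaries}

\subsection{Geometric data}\label{data}

Define line bundles $\Lscr_i$, $i\in\ZZ$, by $\Lscr_0=\Oscr_E$ and
$\Lscr_{i+1}=\Lscr_i\otimes(\sigma^i)^*\Lscr$. Thus $\deg\Lscr_i=r_Ai$. We use
the following standard facts about $A$.
\begin{enumerate}
\item[(F1)] $A$ is a noetherian domain of global dimension three, and
$\Ext^i_A(N,A)=0$ for every module $N$ and all $i<3-\gkdim N$
\cite{ATV1}, \cite[Theorems 3.9 and 4.1]{ATV2}.
\item[(F2)] $A/gA$ is the domain $B=\bigoplus_{l\ge0}H^0(E,\Lscr_l)$, with
product $b\cdot c=b\otimes(\sigma^l)^*c$ for $b\in B_l$ \cite[\S6]{ATV1}.
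\item[(F3)] The functor
$\Fscr\mapsto\bigoplus_{l\ge0}H^0(E,\Fscr\otimes\Lscr_l)$ is an equivalence from
$\coh(E)$ to the category of $B$-modules modulo finite dimensional modules
\cite[Theorem 1.3]{AV}.
\end{enumerate}
By (F3) there is an exact functor $N\mapsto\widetilde N$ from $B$-modules to
$\coh(E)$ which kills exactly the finite dimensional modules. It sends $B(-i)$
to $\Lscr_i^{-1}$. It sends the map $B(-j)\to B(-i)$ given by $b\in B_{j-i}$ to
the section $(\sigma^i)^*b$ of
$(\sigma^i)^*\Lscr_{j-i}=\Lscr_j\otimes\Lscr_i^{-1}$. For an $A$-module $N$ we
put
\[
N|_E=(N/Ng)^{\sim}.
\]
This is a right exact functor, and the induced map
\begin{equation}\label{lift}
A_{j-i}=\Hom_A(A(-j),A(-i))\to H^0(E,\Lscr_j\otimes\Lscr_i^{-1})
\end{equation}
is surjective for $j>i$.

\subsection{The divisor of a module}

If $N|_E$ has finite length we put
\[
\Div N=\sum_{q\in E}\length\bigl((N|_E)_q\bigr)\,(q),
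\]
so that $\det(N|_E)=\Oscr_E(\Div N)$. Let $G\subset\Pic(E)$ be the subgroup
generated by the $\Lscr_i$. It is countable.

\begin{lemma}\label{restrict}
Let $N$ be a $g$-torsion free module.
\begin{enumerate}
\item Every exact sequence $0\to N''\to N'\to N\to0$ restricts to an exact
sequence on $E$.
\item If $N|_E=0$ then $\gkdim N\le1$.
\item If $N|_E$ has finite length then $\Oscr_E(\Div N)\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the snake lemma the sequence remains exact modulo $g$.

(2) In this case $(1-t^{\deg g})h_N(t)=h_{N/Ng}(t)$ is a Laurent polynomial.

(3) Take a finite free resolution of $N$. Its syzygies are $g$-torsion free, so
by (1) it restricts to a resolution of $N|_E$ by sums of the $\Lscr_i^{-1}$. Now
take determinants.
\end{proof}

Call an effective divisor $D$ \emph{$G$-irreducible} if there is no divisor $D'$
with $0<D'<D$ and $\Oscr_E(D')\in G$. This is a variant of the
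quantum-irreducibility of \cite{Aj2}.

\begin{proposition}\label{criterion}
Assume that $(\alpha,\beta)$ satisfies \textup{(a)} and \textup{(b)}. Let $X$ be
an $n\times n$ matrix of sections
$x_{ij}\in H^0(E,\Lscr_{\beta_j}\otimes\Lscr_{\alpha_i}^{-1})$, with $x_{ij}=0$
whenever $\beta_j\le\alpha_i$.
\begin{enumerate}
\item If $\det X\ne0$, there is a $g$-torsion free module $M$ of GK-dimension
two, projective dimension one and type $(\alpha,\beta)$ such that $\Div M$ is
the divisor of zeros of $\det X$.
\item If moreover this divisor is $G$-irreducible, then $M$ is critical.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{lift} we can lift $X$ to a map $f:F_1\to F_0$ whose nonzero
entries have positive degree. Put $M=\coker f$. Since $X$ is injective, the
kernel of $F_1/F_1g\to F_0/F_0g$ is finite dimensional. As $B$ is an infinite
dimensional domain, this kernel is zero. In other words,
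\[
f(x)\in F_0g\ \Longrightarrow\ x\in F_1g.
\]
So if $f(x)=yg$, then $x=x'g$ and $y=f(x')$ for some $x'$. This shows that $M$
is $g$-torsion free. Taking $y=0$ gives $\ker f=(\ker f)g$, whence $\ker f=0$ by
degrees. Thus \eqref{res} is a minimal resolution, and $\gkdim M=2$ by
\eqref{hilb}. Finally $M|_E=\coker X$, whose length at a point is the order of
vanishing of $\det X$ there.

(2) Let $N_0\subset M$ be a nonzero submodule, and put
\[
N=\{x\in M\mid xg^l\in N_0\text{ for some }l\}.
\]
Both $N$ and $M/N$ are $g$-torsion free, so $\Div M=\Div N+\Div(M/N)$ by Lemma
\ref{restrict}(1). If $\gkdim N\le1$, then (F1) gives
$\Hom(N,F_0)=\Ext^1(N,F_1)=0$ and hence $\Hom(N,M)=0$, which is absurd.
Therefore $\Div N\ne0$ by Lemma \ref{restrict}(2). By Lemma \ref{restrict}(3)
and $G$-irreducibility we get $\Div N=\Div M$. Hence $(M/N)|_E=0$ and
$\gkdim M/N\le1$.

As $N$ is finitely generated, $Ng^l\subset N_0$ for some $l\ge1$. The module
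$N/Ng^l$ has Hilbert series $(1-t^{l\deg g})h_N(t)$, so $\gkdim N/N_0\le1$ as
well. We conclude that $\gkdim M/N_0\le1$.
\end{proof}

\subsection{Products of sections on $E$}

The next lemma is the genus one case of a classical theorem of Mumford
\cite{Mu}. We include the usual proof.

\begin{lemma}\label{products}
If $\Uscr,\Vscr$ are line bundles on $E$ with $\deg\Uscr\ge3$ and
$\deg\Vscr\ge2$, then
$H^0(\Uscr)\otimes H^0(\Vscr)\to H^0(\Uscr\otimes\Vscr)$ is surjective.
\end{lemma}

\begin{proof}
Line bundles of degree at least two on $E$ have no base points. Suppose first
that $\Uscr\not\cong\Vscr$. Interchanging them if necessary, we may assume
$\deg\Uscr\ge\deg\Vscr$, and then $H^1(\Uscr\otimes\Vscr^{-1})=0$. Two sections
of $\Vscr$ without a common zero give an exact sequence
\[
0\to\Uscr\otimes\Vscr^{-1}\to\Uscr^{\oplus2}\to\Uscr\otimes\Vscr\to0,
\]
and the claim follows by taking sections. If $\Uscr\cong\Vscr$, apply this to
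$\Uscr$ and $\Vscr(-q)$ for some $q\in E$. We find that the image contains the
hyperplane of sections vanishing at $q$. It also contains a product which does
not vanish at $q$.
\end{proof}

\section{Proof of Theorem A}

\subsection{Proof that the conditions are necessary}

Let $M$ have GK-dimension two and minimal resolution \eqref{res}. Then $m=n$,
since otherwise $h_M$ would have a triple pole. If $\beta_j\le\alpha_j$ for some
$j$, then by minimality $f$ embeds the first $j$ summands of $F_1$ into the
first $j-1$ summands of $F_0$. Hilbert series show that this is impossible. This
proves (a) and (b).

We claim that $M$ is not critical if, for some $1\le j<n$, the first $j$ columns
of $f$ vanish below row $j$. Indeed, let $Q$ be the quotient of $M$ by its first
$j$ generators, which are nonzero by minimality. Then $Q$ is presented by the
lower right $(n-j)\times(n-j)$ block of $f$. Therefore
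\[
h_Q(t)\ge h_A(t)\sum_{i>j}(t^{\alpha_i}-t^{\beta_i})\qquad(0<t<1).
\]
By (b) the right hand side has a double pole at $t=1$ with positive leading
coefficient. So the proper quotient $Q$ has GK-dimension two, as claimed.

If (c) fails, say $\beta_j\le\alpha_{j+1}$, then the claim applies by
minimality. If (d) fails, then $n\ge2$ and $f=xP+yR$, where $x,y$ is a basis of
$A_1$ and $P,R$ are complex $n\times n$ matrices. Some nontrivial linear
combination of $P$ and $R$ is singular. So there is a nonzero $c\in\CC^n$ such
that $Pc$ and $Rc$ are multiples of a single nonzero vector $c'$. Choose bases
of $F_1$ and $F_0$ starting with $c$ and $c'$. Then the claim applies with
$j=1$.

\subsection{Proof that the conditions in Theorem A(1) are sufficient}
\label{diagonal}

Assume (a) and (b). The line bundles
$\Uscr_i=\Lscr_{\beta_i}\otimes\Lscr_{\alpha_i}^{-1}$ have degree at least two,
so they have no base points. By Bertini's theorem we can choose sections
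$u_i\in H^0(\Uscr_i)$ such that
\[
u=u_1\cdots u_n\in H^0(\Mscr),\qquad\Mscr=\Uscr_1\otimes\dots\otimes\Uscr_n,
\]
is nonzero and has only simple zeros. Proposition \ref{criterion}(1), applied to
the diagonal matrix with entries $u_i$, gives the required module.

\subsection{Proof that the conditions in Theorem A(2) are sufficient}

Assume (a)--(d) and keep the notation of \S\ref{diagonal}. Write
$E=\CC/\Lambda$, with coordinate $z$, and let $z_1,\dots,z_d\in\CC$ represent
the zeros of $u$. Below $J$ runs over the proper nonempty subsets of
$\{1,\dots,d\}$.

\begin{step}[The matrix]
Put $\Vscr_i=\Lscr_{\beta_i}\otimes\Lscr_{\alpha_{i+1}}^{-1}$ for $i<n$ and
$\Vscr_n=\Lscr_{\beta_n}\otimes\Lscr_{\alpha_1}^{-1}$. Then
$\Vscr_1\otimes\dots\otimes\Vscr_n=\Mscr$. For sections $v_i\in H^0(\Vscr_i)$
and $\tau\in\CC$ consider
\[
X_\tau=\begin{pmatrix}
u_1&&&(-1)^{n-1}\tau v_n\\
v_1&u_2&&\\
&\ddots&\ddots&\\
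&&v_{n-1}&u_n
\end{pmatrix},
\]
to be read as $(u_1+\tau v_1)$ if $n=1$. By (b) and (c) this matrix has the form
required in Proposition \ref{criterion}, and
\[
\det X_\tau=u+\tau v,\qquad v=v_1\cdots v_n.
\]
It suffices to choose the $v_i$ and $\tau$ so that $u+\tau v$ is nonzero and has
a $G$-irreducible divisor.
\end{step}

\begin{step}[Choice of the $v_i$]
The products $v_1\cdots v_n$ span $H^0(\Mscr)$. This is trivial for $n=1$. For
$n\ge2$, all $\Vscr_i$ have degree at least two by (c), while
$\deg\Vscr_n=r_A(\beta_n-\alpha_1)\ge3$ by (b) and (d). So we may apply Lemma
\ref{products} repeatedly, starting from $\Vscr_n$.

Define linear forms on $H^0(\Mscr)$ by
\[
\rho_J(w)=\sum_{j\in J}\Res_{z_j}\frac wu\,dz.
\]
Each $\rho_J$ is nonzero. Indeed, pick $i\in J$ and $j\notin J$. By Riemann-Roch
there is an elliptic function $\varphi$ whose only poles are simple poles at
$z_i$ and $z_j$. Then $\varphi u\in H^0(\Mscr)$ and
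$\rho_J(\varphi u)=\Res_{z_i}\varphi\,dz\ne0$.

It follows that each $\rho_J(v_1\cdots v_n)$ is a nonzero polynomial function on
$\bigoplus_iH^0(\Vscr_i)$. There are finitely many $J$, so we can fix the $v_i$
such that
\[
\rho_J(v)\ne0\quad\text{for all }J.
\]
\end{step}

\begin{step}[Choice of $\tau$]
For $\tau$ in a small disc around $0$, the implicit function theorem shows that
$u+\tau v$ has $d$ distinct simple zeros $z_j(\tau)$, holomorphic in $\tau$,
with $z_j(0)=z_j$. There are no others, as $\deg\Mscr=d$. Differentiating the
equation $(u+\tau v)(z_j(\tau))=0$ in a local trivialization of $\Mscr$ gives
\[
z_j'(0)=-\frac{v(z_j)}{u'(z_j)}=-\Res_{z_j}\frac vu\,dz.
\]
Hence the function $Z_J(\tau)=\sum_{j\in J}z_j(\tau)$ has derivative
$-\rho_J(v)\ne0$ at $0$. Being holomorphic and nonconstant, it has countable
fibres.

Linearly equivalent divisors have the same sum in $E$, and $G$ and $\Lambda$ are
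countable. So there is a countable set $C\subset\CC$ such that $Z_J(\tau)\in C$
whenever the divisor $\sum_{j\in J}(z_j(\tau))$ has its class in $G$. Choose
$\tau$ in the disc outside the countable set $\bigcup_JZ_J^{-1}(C)$. Then the
divisor of $u+\tau v$ is $G$-irreducible, and Proposition \ref{criterion} yields
a critical $g$-torsion free module of type $(\alpha,\beta)$. Theorem A is
proved. \qed
\end{step}

\begin{remark}
Step 2 explains the exception in the cubic case. When (d) fails, the $\Vscr_i$
are $n\ge2$ copies of one line bundle of degree two. The products
$v_1\cdots v_n$ then span only $n+1$ of the $2n$ dimensions of $H^0(\Mscr)$.
Note also that the order of $\sigma$ was not used anywhere.
\end{remark}

\section{Proof of Theorem B}

The relation $p(t)=\epsilon-(1-t)s(t)$ is a bijection between polynomials
$s\in\ZZ[t]$ and polynomials $p=\sum_lp_lt^l\in\ZZ[t]$ with $p(1)=\epsilon$. On
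coefficients it reads $p_0=\epsilon-s_0$ and $p_l=s_{l-1}-s_l$ for $l>0$. A
module of type $(\alpha,\beta)$ is normalized exactly when $\alpha_1=0$. By
Theorem A we therefore have to prove two statements about the polynomials $p$
which \eqref{hilb} attaches to types with $\alpha_1=0$.
\begin{enumerate}
\item The types satisfying (a) and (b) give exactly the $p$ with $p_0>0$ and all
$p_l\ge0$.
\item The types satisfying (a)--(d) give exactly those of these $p$ which have
$p_l>0$ for $0\le l\le\deg p$, except for the constants $p\ge2$ when $A$ is
cubic.
\end{enumerate}

By \eqref{hilb}, $p_l$ is the number of intervals $[\alpha_i,\beta_i)$ which
contain $l$. This gives one half of (1). For the other half take $p_l$ copies of
the interval $[l,l+1)$ for each $l$.

For (2), note first that if (a), (b) and $\alpha_1=0$ hold, then (d) fails
exactly when $A$ is cubic and $p$ is a constant $\ge2$. If (c) holds,
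consecutive intervals overlap, so their union is $[0,\beta_n)$ and $p_l>0$ for
$0\le l\le\deg p$. Conversely, let $p$ have this last property. Write
\[
(1-t)p(t)=\sum_{i=1}^nt^{\alpha_i}-\sum_{i=1}^nt^{\beta_i}
\]
with both sequences nondecreasing and no $\alpha_i$ equal to a $\beta_j$. Then
$\alpha_1=0<\beta_1$, $\alpha_n<\beta_n=\deg p+1$, and
\[
p_l=\#\{i\mid\alpha_i\le l\}-\#\{i\mid\beta_i\le l\}.
\]
Suppose that (c) fails at some $i<n$. Then $l=\beta_i$ satisfies
$0<l<\alpha_{i+1}\le\deg p$, and $p_l\le i-i=0$, a contradiction. So (c) holds,
and (b) follows from (c) and $\alpha_n<\beta_n$. This proves (2), and with it
Theorem B. \qed

\end{document}
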